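# Exactly 2K − 1 Control Locations per Step Are Needed to Fit a K-State Step Selection Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A step selection function (SSF) compares each of the $T$ steps of an animal with $J$ randomly drawn control steps. With one behavioral state, a single control gives consistent estimates. With $K$ hidden states, the usual method is justified only as $J\to\infty$. We prove that $J=2K-1$ controls suffice. Under nondegeneracy conditions, we estimate the selection coefficients and the transition matrix at rate $T^{-1/2}$, however the available habitat changes along the path. For ergodic tracks the estimators are asymptotically normal. The number $2K-1$ is sharp: with one control fewer, two models with different coefficients and different transition matrices can produce data with the same law. If behavior is independent of availability, at least $K$ controls are still needed. The results also cover the sampling of alternatives in latent class logit models. For a two-state model of bison movement, three controls per step are enough.

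## 1. Introduction

Tracking data are collected largely to learn how animals respond to their surroundings. The response depends on what the animal is doing, since a feature that attracts it while it forages may be irrelevant while it travels. This behavior is rarely observed, and the habitat within reach changes at every step. A statistical analysis has to separate these two sources of variation.

Step selection functions deal with changing habitat by matching (Fortin et al., 2005; Forester et al., 2009; Avgar et al., 2016). Each observed step is grouped with $J$ control steps from the same starting point, and conditional logistic regression removes local availability from the likelihood. By the theorem of McFadden (1978) on the sampling of alternatives, the estimator is consistent for every fixed $J\ge1$.

Nicosia et al. (2016) added hidden states to this model. They justified their likelihood by letting $J\to\infty$, and their simulations show substantial bias at $J=20$ but not at $J=500$. Later work also treats the controls as points for numerical integration (Klappstein et al., 2023; Pohle et al., 2023; Michelot et al., 2024).

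The same difficulty arises in other fields. For logit mixtures, Guevara and Ben-Akiva (2013) show that McFadden's correction must be supplemented by a further term, which they approximate. Von Haefen and Domanski (2018) sample alternatives within the EM algorithm, whose exact weights still involve the full choice set; see Dekker et al. (2023) for a review. In noise-contrastive estimation, consistency is known for one conditional component (Ma and Collins, 2018) and for mixtures with one normalizing constant per component (Matsuda and Hyvärinen, 2018). Here the constants change at every observation. To our knowledge, no estimator that uses only the case–control table has been proved consistent at fixed $J$ in this setting.

This paper determines how many controls are needed. Section 2 explains the bias of the usual likelihood and constructs new estimators. Section 3 shows that they attain the parametric rate when $J\ge2K-1$, and that no estimator is consistent over the same class of models when $J\le2K-2$. Section 4 checks the assumptions for the bison model of Nicosia et al. The proofs are in the appendices.

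Several ingredients have precedents. Eliminating nuisance parameters by projection is the functional differencing of Bonhomme (2012). Its closest use is by Davezies et al. (2023), who obtain moment conditions for binary panel data from determinants of exponentials. Our first criterion integrates moment conditions as in Bierens (1990) and Domínguez and Lobato (2004). Recovering a hidden state from later observations is familiar from spectral methods (Hsu et al., 2012). The number $2K-1$ also governs mixtures observed through repeated draws from the same component (Teicher, 1963; Vandermeulen and Scott, 2019). Those results do not apply here, because only one draw per step involves the selection coefficients and its baseline law is unrestricted.

## 2. Multi-State Step Selection with a Fixed Number of Controls

### 2.1. The model and the single-state case

Steps are described by covariates in a compact set $\mathcal X\subset\mathbb R^r$. The *availability* $Q_t$ is the law of the covariates of a control step at time $t$. The hidden state is $S_t\in\{1,\dots,K\}$, and $\xi_t$ is the row vector that indicates it. We observe only the *strata*
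$$Y_t=(X_{0t},X_{1t},\dots,X_{Jt}),\qquad t=1,\dots,T,$$
where index $0$ marks the step taken. Put $n=J+1$, $w_c(x)=\exp(c^\top x)$ and $Z_c(Q)=\int w_c\,dQ$.

Let $(S_t,Q_t,Y_t)$ be adapted to a filtration $(\mathcal F_t)$. The model states that, given $\mathcal F_{t-1}$, $S_t=k$ and $Q_t=Q$, the stratum has law
$$
\frac{w_{\beta_k}(x_0)}{Z_{\beta_k}(Q)}\,Q(dx_0)\,Q(dx_1)\cdots Q(dx_J).\tag{1}
$$
We write $\mathbb E_t$ for expectation given $(\mathcal F_{t-1},S_t,Q_t)$.

The random walk approximated by Nicosia et al. has this form. Equation (1) places no restriction on how $(S_t,Q_t)$ is generated. Availability may depend on the whole past trajectory, and behavior may depend on the current surroundings. With independent strata, (1) is a latent class logit model with alternatives sampled with replacement.

The parameter $\beta=(\beta_1,\dots,\beta_K)$ lies in a compact set $\Theta$ of $K$-tuples with distinct entries. To fix the labels, we assume that no element of $\Theta$ is a permutation of another. We write $|\cdot|$ for Euclidean and Frobenius norms, and $\|\cdot\|$ for the operator norm of a matrix.

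Given $S_t=k$ and the unordered stratum, the probability that member $i$ is the step taken equals
$$p_i^{(k)}=w_{\beta_k}(x_i)\Big/\sum_j w_{\beta_k}(x_j).$$
This does not involve $Q_t$, which explains why any $J\ge1$ works when $K=1$. From now on $K\ge2$.

### 2.2. What changes with several states

The usual likelihood averages the $p_0^{(k)}$ with the predictive probabilities of the states. However, the unordered stratum itself carries information about the state. It multiplies the probability of state $k$ by a factor proportional to $\sum_j w_{\beta_k}(x_j)/Z_{\beta_k}(Q_t)$, and this factor is omitted.

The omission causes bias for every $J$. Take two states, drawn independently over time, with $\mathbb P(S_t=1)=\pi\in(0,1)$ and $\beta_1>\beta_2$. Let $Q_t$ be a fixed Bernoulli law with mean in $(0,1/n)$, and let $\pi^*$ be the probability of state 1 given the unordered stratum. At the true parameter, the score for $\pi$ has conditional mean
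$$(\pi^*-\pi)\sum_i\frac{(p_i^{(1)}-p_i^{(2)})^2}{\pi p_i^{(1)}+(1-\pi)p_i^{(2)}}.$$
The sum vanishes for constant strata. In every other stratum the proportion of ones exceeds the Bernoulli mean, so $\pi^*>\pi$. The score thus has positive mean, and the maximizer of this likelihood is inconsistent.

### 2.3. Estimating the selection coefficients

For $y=(x_0,\dots,x_J)$ and a function $f$ on $\mathcal X$, let $f(y)$ be the column vector $(f(x_i))_i$. For a candidate value $b$, let $W=W_b(y)$ be the $n\times K$ matrix with columns $w_{b_k}(y)$, and let $W_{0\cdot}$ be its row of index $0$. Define
$$
\begin{aligned}
d_b&=\det(W^\top W),\\
R_b&=d_bI-W\operatorname{adj}(W^\top W)W^\top,\\
V_b&=W_{0\cdot}\operatorname{adj}(W^\top W)\operatorname{diag}(W^\top\mathbf 1),
\end{aligned}
$$
where $\operatorname{adj}$ is the adjugate. These functions are smooth in $(b,y)$, and $R_bW=0$.

They have a simple interpretation. Within a stratum, regress the indicator of the step taken on the columns of $W$. Up to scale factors, row $0$ of $R_b$ holds the residuals and $V_b$ holds the coefficients. We use the residuals to estimate $\beta$ and the coefficients to estimate the state.

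Let $y^{(i)}$ be $y$ with $x_0$ and $x_i$ exchanged. Define an element of $\mathcal H=L^2([0,1]^{rn})$ by
$$\psi(y;b)(\omega)=\sum_{i=0}^J R_b(y)_{0i}\exp(\omega^\top y^{(i)}).$$

**Lemma 1.** *Under (1), $\mathbb E_t\psi(Y_t;\beta)=0$. For every bounded symmetric function $\varphi$ on $\mathcal X^n$,*
$$\mathbb E_t[\varphi(Y_t)V_\beta(Y_t)]=\mathbb E_t[\varphi(Y_t)d_\beta(Y_t)]\,\xi_t.\tag{2}$$

The estimator $\hat\beta$ is any measurable minimizer over $\Theta$ of $\|\Psi_T(b)\|_{\mathcal H}$, where
$$\Psi_T(b)=\frac1T\sum_{t=1}^T\psi(Y_t;b).$$
The integral over $\omega$ has a closed form.

### 2.4. Estimating the transition matrix

Suppose that the states form a Markov chain with invertible transition matrix $\Gamma$. By (2), the ratio $V_\beta/d_\beta$ acts as an unbiased state indicator, but its variance can be infinite. We therefore fix $\varepsilon>0$ and set
$$H_b=\frac{V_b}{d_b+\varepsilon},\qquad B_b=\frac{\varepsilon}{d_b+\varepsilon}.$$
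Write $V_t,H_t,B_t$ for the values at $Y_t$. When $b=\beta$, equation (2) gives
$$\mathbb E_t(H_t+B_t\xi_t)=\xi_t.\tag{3}$$

Hence $(H_{t+1}+B_{t+1}\xi_{t+1})\Gamma^{-1}$ has mean $\xi_t$ given $\mathcal F_t$. The unobserved $\xi_{t+1}$ can be replaced in the same way using the next stratum, and so on. For a candidate value $\Lambda$ of $\Gamma^{-1}$, this leads to
$$\hat\xi_t(b,\Lambda)=\sum_{j=1}^{T-t}\Pi_{t,j}H_{t+j}\Lambda^j,\qquad \Pi_{t,j}=B_{t+1}\cdots B_{t+j-1},\quad\Pi_{t,1}=1.$$
We compare this estimate of the state with the one given by stratum $t$ through
$$U_T(b,\Lambda)=\frac1T\sum_{t=1}^T\big\{V_t^\top\hat\xi_t(b,\Lambda)-\operatorname{diag}(V_t)\big\}.$$

Fix $\lambda\ge1$, and let $\mathcal T_\lambda$ be the compact set of invertible stochastic matrices $\Gamma'$ with $\|\Gamma'^{-1}\|\le\lambda$. The estimator $\hat\Gamma$ is any measurable minimizer of $|U_T(\hat\beta,\Gamma'^{-1})|$ over $\mathcal T_\lambda$.

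## 3. The Number of Control Locations

### 3.1. Sufficiency of 2K − 1 controls

Nothing can be learned about a state unless the animal sometimes faces a varied choice while in it. Call a law $Q$ *rich* if, for all $b,b'\in\Theta$ and all nonzero $v_1,\dots,v_K\in\mathbb R^r$, each of the following families is linearly independent on the support of $Q$:

- **(R1)** the functions $w_c$, for $c\in\{b_1,\dots,b_K\}\cup\{b'_1,\dots,b'_K\}$;
- **(R2)** the $2K$ functions $w_{b_k}(x)$ and $(v_k^\top x)\,w_{b_k}(x)$.

A law is rich if its support has an interior point. When $r=1$, it is enough to have $2K$ support points. Section 4 treats categorical habitat variables.

Fix a weakly compact set $\mathcal Q$ of rich laws and a number $\rho>0$. Let $\mathcal E_T$ be the event that, for each $k$, at least $\rho T$ of the times $t\le T$ have $S_t=k$ and $Q_t\in\mathcal Q$. Two further conditions are used only for the transition matrix:

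- **(H1)** $\mathbb E(\xi_{t+1}\mid\mathcal F_t)=\xi_t\Gamma$ for all $t$, with $\Gamma\in\mathcal T_\lambda$.
- **(H2)** $\mathbb P(d_\beta(Y_t)\le u\mid\mathcal F_{t-1})\le\varpi(u)$ for all $t$ and $u>0$, where $\varpi(u)\to0$ as $u\downarrow0$.

**Theorem 1.** *Let $J\ge2K-1$, and suppose that (1) holds with $\beta\in\Theta$.*

*(a) There is a constant $C$, depending only on $J,\mathcal X,\Theta,\mathcal Q,\rho$, such that for all $T$*
$$\mathbb E\big(|\hat\beta-\beta|^2\,\mathbf 1_{\mathcal E_T}\big)\le C/T.$$

*(b) Assume (H1) and (H2). There is an $\varepsilon_0>0$ such that, for each fixed $\varepsilon\in(0,\varepsilon_0]$ and all $T$,*
$$\mathbb E\big(|\hat\Gamma-\Gamma|\,\mathbf 1_{\mathcal E_T}\big)\le C'/\sqrt T.$$
*Here $\varepsilon_0$ depends only on $\lambda$, $\varpi$ and the quantities listed in (a), and $C'$ depends on these and on $\varepsilon$.*

*(c) Suppose that $(S_t,Q_t,Y_t)$ is stationary and ergodic, that $\mathbb P(S_1=k,\,Q_1\in\mathcal Q)>\rho$ for each $k$, and that $\beta$ is interior to $\Theta$. Then $\sqrt T(\hat\beta-\beta)$ converges to a centered normal law. If also the conditions of (b) hold, $\Gamma$ has positive entries and $\|\Gamma^{-1}\|<\lambda$, then so does $\sqrt T(\hat\beta-\beta,\hat\Gamma-\Gamma)$.*

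Parts (a) and (b) need no stationarity. Part (a) needs no model for behavior, so it covers semi-Markov, seasonal and habitat-driven switching.

### 3.2. Necessity of 2K − 1 controls

We begin with two states and two controls. Let $\mathcal X=[0,1]$ and $u_i=e^{x_i}$. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $u_0,u_1,u_2$. Since $u_0$ is a root of $z^3-e_1z^2+e_2z-e_3$,
$$\frac{e_3}{e_1e_2}+e^{2x_0}\,\frac1{e_2}\;=\;e^{x_0}\,\frac1{e_1}+e^{3x_0}\,\frac1{e_1e_2}.$$
Now
$$\frac1{e_1}=\int_0^\infty\prod_ie^{-au_i}\,da,\qquad\frac{e_3}{e_2}=\int_0^\infty\prod_ie^{-a/u_i}\,da,\qquad \frac1{e_3}=\prod_i\frac1{u_i}.$$
So each of the four fractions in the identity is a positive mixture of products $\prod_iq(x_i)$. After normalization, both sides are mixtures of laws (1). The left side has coefficients $(0,2)$ and the right side has coefficients $(1,3)$, and no amount of data can separate them. The next theorem shows that this is a general phenomenon.

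**Theorem 2.** *Let $\mu$ be a law on $\mathcal X$, and let $c_0,\dots,c_{2K-1}$ be distinct points lying in this order on a line in $\mathbb R^r$. Put $\beta=(c_0,c_2,\dots,c_{2K-2})$ and $\beta'=(c_1,c_3,\dots,c_{2K-1})$.*

*(a) There are two models (1), with coefficients $\beta$ and $\beta'$, under which $(Y_t)_{t\ge1}$ has the same law for every $J\le2K-2$. In each, the triples $(S_t,Q_t,Y_t)$ are i.i.d. and $Q_t$ has a positive continuous density with respect to $\mu$.*

*(b) If $\mu$ is uniform on $[0,1]$ and $c_m=m$, the two models can instead be chosen with invertible, positive transition matrices that have different eigenvalues. They satisfy (H1), and they satisfy (H2) for $J\ge2K-2$.*

*In both cases, if $\mu$ is rich, then $\mathbb P(\mathcal E_T)\to1$ under both models for some finite $\mathcal Q$ and some $\rho>0$.*

For these pairs of models, Theorem 1 gives the rate $T^{-1/2}$ with $2K-1$ controls, while with $2K-2$ controls no estimator is consistent under both. Any two points are collinear, so for $K=2$ part (a) applies at every value of $\beta$.

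In Theorem 2 the current state and the current availability are dependent. Even if they are assumed independent, the number of controls must grow linearly with $K$.

**Theorem 3.** *Let $\mathcal X\subset\mathbb R$ be finite with at least $2K$ points, and let $J\le K-1$. Consider the i.i.d. models (1) in which $Q_t$ takes finitely many values, all of full support, and $S_t\sim\pi$ is independent of $Q_t$. For every $\beta$ with distinct entries and every positive $\pi$, there is one law of the data that is compatible with all parameter values in a neighborhood of $(\beta,\pi)$.*

## 4. A Model with Movement and Land Cover

For bison, Nicosia et al. (2016) use the covariates $x=(-h,\log h,\cos\phi,z)$. Here $h$ is the step length, $\phi$ is the turning angle, and $z$ holds the indicators of all land cover classes except a reference class. We restrict step lengths to an interval $[h_0,h_1]$ with $h_0>0$, and draw control lengths and angles independently and uniformly. Let $\Theta$ be a compact set on which the coefficient of $-h$ is strictly increasing in $k$.

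Whatever the map and the position of the animal, $Q_t$ belongs to the weakly compact set $\mathcal Q_0$ of laws under which $(h,\cos\phi)$ has its design distribution. Fix $\delta>0$, and let $\mathcal Q$ be the closed subset on which every class has probability at least $\delta$.

*Every $Q\in\mathcal Q$ is rich.* Suppose that a linear combination of the functions in (R1) or (R2) vanishes on the support of $Q$. For each class, it is an analytic function of $(h,\cos\phi)$ that vanishes on a set of positive measure. It therefore vanishes for all $h>0$ and all $\phi$.

Group the terms by the coefficient of $h$ in the exponent. Different groups have different exponential orders as $h\to\infty$, so each group vanishes separately. In (R1) a group has at most two exponentials, and in (R2) it is one exponential times an affine function. In either case a nontrivial relation would put all covariate vectors in an affine hyperplane, which is false.

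*Condition (H2) holds on every map.* By the same grouping, a nontrivial combination of $w_{\beta_1},\dots,w_{\beta_K}$ vanishes with probability zero under each $Q\in\mathcal Q_0$. Adding rows to $W_\beta$ one at a time shows that $d_\beta>0$ almost surely when $n\ge K$.

The mean of $u/(d_\beta+u)$ under (1) is continuous in $(Q,\beta)\in\mathcal Q_0\times\Theta$ and decreases to zero as $u\downarrow0$. By Dini's theorem the convergence is uniform. Twice this mean bounds $\mathbb P(d_\beta\le u)$.

Theorem 1 therefore applies. With $K=2$ and an invertible transition matrix, three controls per step give the rate $T^{-1/2}$ for all movement, selection and transition parameters. The only requirement on the track is that, in each state, a positive fraction of steps start from a place where every class has availability at least $\delta$.

## 5. Conclusion

Consistent estimation of a multi-state SSF does not require the number of controls to grow. When availability is unrestricted, the smallest number that guarantees it is $2K-1$. For $K=1$ this is the single control of McFadden's theorem.

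These results concern identification and rates. They do not show that the estimators are efficient, and additional controls may improve precision considerably, especially when the states are similar. We have not studied finite-sample performance numerically.

Two questions remain open. When behavior is independent of availability, Theorems 1 and 3 place the threshold for the coefficients between $K$ and $2K-1$ without determining it. For $K\ge3$, fewer controls may suffice if the coefficient vectors are known not to be collinear.

## Appendix A. Proofs of Lemma 1 and Theorem 1

### A.1. Proof of Lemma 1

Let $M$ be a finite symmetric measure on $\mathcal X^n$, and let $f$ be continuous. We have $R_b(y^{(i)})_{0i}=R_b(y)_{i0}=R_b(y)_{0i}$. Exchanging $x_0$ and $x_i$ in the $i$th term of $\psi$ therefore gives
$$\int f(x_0)\psi(y;b)(\omega)\,M(dy)=\int[R_b(y)f(y)]_0\,e^{\omega^\top y}M(dy)=:L(b,f,M)(\omega).\tag{A.1}$$
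This vanishes when $f=w_{b_k}$, which proves the first assertion.

For the second, condition on $S_t=k$ and $Q_t=Q$. In the integral of $\varphi V_\beta$ against (1), every factor is symmetric except $w_{\beta_k}(x_0)W_{0\cdot}$. Symmetrizing replaces this factor by $n^{-1}(W^\top W)_{k\cdot}$. The integral becomes
$$\frac{\xi_t}{Z_{\beta_k}(Q)}\int\varphi\,d_\beta\,\frac1n\sum_iw_{\beta_k}(x_i)\,dQ^{\otimes n}=\mathbb E_t(\varphi\,d_\beta)\,\xi_t.\qquad\square$$

### A.2. Proof of Theorem 1(a)

Let $\mathcal G$ be the set of $K$-tuples $G=(G_k)$ of nonnegative measures on the space of laws on $\mathcal X$, with total mass one and $G_k(\mathcal Q)\ge\rho$ for each $k$. The space of laws is compact and $\mathcal Q$ is closed, so $\mathcal G$ is weakly compact by the portmanteau theorem. Put
$$M_k=\int\frac{Q^{\otimes n}}{Z_{\beta_k}(Q)}\,G_k(dQ),\qquad D(b;\beta,G)=\sum_kL(b,w_{\beta_k},M_k).$$
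The measures $M_k$ are weakly continuous in $(\beta,G)$. The map $L$ is jointly continuous when $f$ carries the uniform topology and $M$ the weak topology.

**Lemma A.1.** *If $n\ge2K$, there is a $c>0$ such that $\|D(b;\beta,G)\|_{\mathcal H}\ge c|b-\beta|$ for all $b,\beta\in\Theta$ and $G\in\mathcal G$.*

*Proof.* Let $\mathcal I\subset\{1,\dots,K\}$ be nonempty. Let $(f_k)_{k\in\mathcal I}$ be continuous functions which, together with $w_{b_1},\dots,w_{b_K}$, are linearly independent on the support of every $Q\in\mathcal Q$. We first show that
$$\sum_{k\in\mathcal I}L(b,f_k,M_k)\ne0.\tag{A.2}$$

Let $m_k$ be a symmetric version of the density of $M_k$ with respect to $M=\sum_kM_k$. Put $g(y)=\sum_{k\in\mathcal I}m_k(y)R_b(y)f_k(y)$. If (A.2) fails, uniqueness of Laplace transforms gives $g_0=0$ $M$-almost everywhere. Since $g_i(y)=g_0(y^{(i)})$, the whole vector $g$ vanishes $M$-almost everywhere.

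Let $\mathcal U$ be the open set of $y$ for which the vectors $w_{b_l}(y)$ and $f_k(y)$ are linearly independent. On $\mathcal U$, the matrix $R_b$ is a positive multiple of the projection orthogonal to the columns of $W_b$. The vectors $R_bf_k$ are therefore independent there, and $M_k(\mathcal U)=0$ for $k\in\mathcal I$.

On the other hand, there are at most $2K\le n$ functions, so $\mathcal U$ meets $(\operatorname{supp}Q)^n$ for every $Q\in\mathcal Q$. Thus $Q^{\otimes n}(\mathcal U)>0$ for these $Q$, and $M_k(\mathcal U)>0$. This contradiction proves (A.2).

Suppose now that the lemma fails. Then $\|D(b^\nu;\beta^\nu,G^\nu)\|_{\mathcal H}/|b^\nu-\beta^\nu|\to0$ along a sequence that converges to some $(b,\beta,G)$.

If $b\ne\beta$, then $D(b;\beta,G)=0$. The set $\mathcal I=\{k:\beta_k\notin\{b_1,\dots,b_K\}\}$ is nonempty, and the terms with $k\notin\mathcal I$ vanish. By (R1), this contradicts (A.2) with $f_k=w_{\beta_k}$.

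If $b=\beta$, we may assume that $(\beta^\nu-b^\nu)/|\beta^\nu-b^\nu|\to v\ne0$. Since $L(b^\nu,w_{b_k^\nu},\cdot)=0$,
$$\frac{D(b^\nu;\beta^\nu,G^\nu)}{|\beta^\nu-b^\nu|}=\sum_kL\Big(b^\nu,\frac{w_{\beta_k^\nu}-w_{b_k^\nu}}{|\beta^\nu-b^\nu|},M_k^\nu\Big)\longrightarrow\sum_kL\big(\beta,(v_k^\top x)w_{\beta_k},M_k\big).$$
The limit must be zero. By (R2), this contradicts (A.2) with $\mathcal I=\{k:v_k\neq0\}$. $\square$

Now take $G_k=T^{-1}\sum_{t\le T:\,S_t=k}\delta_{Q_t}$. Then $G\in\mathcal G$ on $\mathcal E_T$. By (A.1),
$$N_T(b):=\Psi_T(b)-D(b;\beta,G)=\frac1T\sum_t\{\psi(Y_t;b)-\mathbb E_t\psi(Y_t;b)\}.$$
On a cube containing $\Theta$, each derivative of $N_T$ in $b$ is an average of bounded martingale differences in $\mathcal H$. Its mean square is therefore at most $C/T$. The fundamental theorem of calculus, applied in each coordinate of the cube, gives
$$\sup_b\|N_T(b)\|_{\mathcal H}\le C\sum_{\alpha\in\{0,1\}^{Kr}}\int\|\partial^\alpha N_T(b)\|_{\mathcal H}\,db.$$
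Hence $\mathbb E\sup_b\|N_T(b)\|_{\mathcal H}^2\le C/T$.

Finally, $\|\Psi_T(\hat\beta)\|_{\mathcal H}\le\|\Psi_T(\beta)\|_{\mathcal H}=\|N_T(\beta)\|_{\mathcal H}$. On $\mathcal E_T$, Lemma A.1 then gives
$$c|\hat\beta-\beta|\le\|D(\hat\beta;\beta,G)\|_{\mathcal H}\le2\sup_b\|N_T(b)\|_{\mathcal H}.\qquad\square$$

### A.3. Proof of Theorem 1(b)

Quantities are evaluated at $b=\beta$ unless stated otherwise, and $\Lambda_*=\Gamma^{-1}$. By richness and compactness, $\mathbb E_td_\beta(Y_t)$ is bounded away from zero when $Q_t\in\mathcal Q$. On $\mathcal E_T$, the diagonal matrix
$$\Omega=\frac1T\sum_t\mathbb E_t[d_\beta(Y_t)]\,\xi_t^\top\xi_t$$
therefore has diagonal entries at least some $c_1>0$. Let $c_2$ bound $|V_b|$ for $b\in\Theta$. Neither constant depends on $\varepsilon$. Choose $\eta>0$ with
$$32\lambda^2\eta\le1,\qquad c_2(1+4\lambda)\eta\le c_1/(2\lambda).$$

By (H2), $\mathbb E(B_t\mid\mathcal F_{t-1})\le\varpi(\sqrt\varepsilon)+\sqrt\varepsilon$. Choose $\varepsilon_0$ so that this is at most $\eta$ for $\varepsilon\le\varepsilon_0$. Since $0\le B_t\le1$,
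$$\mathbb E\,\Pi_{t,j}^2\le\eta^{j-1}.\tag{A.3}$$
Below, $O_2$ denotes a random quantity with $L^2$ norm at most $CT^{-1/2}$, where $C$ may depend on $\varepsilon$.

*Step 1: the criterion at the true value.* By (3) and (H1), the vectors
$$\zeta_s=(H_s+B_s\xi_s)\Lambda_*-\xi_{s-1}$$
are bounded martingale differences. Telescoping gives
$$\sum_{j=1}^{T-t}\Pi_{t,j}\zeta_{t+j}\Lambda_*^{j-1}=\hat\xi_t(\beta,\Lambda_*)-\xi_t+\Pi_{t,T-t+1}\xi_T\Lambda_*^{T-t}.$$
It follows that
$$
\begin{aligned}
TU_T(\beta,\Lambda_*)={}&\sum_t(V_t^\top\xi_t-\operatorname{diag}V_t)+\sum_{j\ge1}\sum_{t\le T-j}V_t^\top\Pi_{t,j}\zeta_{t+j}\Lambda_*^{j-1}\\
&-\sum_tV_t^\top\Pi_{t,T-t+1}\xi_T\Lambda_*^{T-t}.
\end{aligned}\tag{A.4}
$$
The first sum is a martingale with bounded increments, by (2). For each $j$, the inner sum in the second term is a martingale with $L^2$ norm at most $C\sqrt T(\lambda\sqrt\eta)^{j-1}$. The last sum is bounded in $L^2$ by (A.3). Thus $U_T(\beta,\Lambda_*)=O_2$.

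*Step 2: separation in $\Lambda$.* Put
$$A_j=\frac1T\sum_{t\le T-j}V_t^\top\Pi_{t,j}H_{t+j},\qquad a_j=\frac1T\sum_{t\le T-j}\Pi_{t,j}.$$
Then
$$U_T(\beta,\Lambda)-U_T(\beta,\Lambda_*)=\sum_{j\ge1}A_j(\Lambda^j-\Lambda_*^j),$$
and $|\Lambda^j-\Lambda_*^j|\le(2\lambda)^{j-1}|\Lambda-\Lambda_*|$ when $\|\Lambda\|\le\lambda$.

Both $H_s-(1-B_s)\xi_s$ and $B_s-\mathbb E(B_s\mid\mathcal F_{s-1})$ are bounded martingale differences. Together with (A.3), this gives
$$\|A_j\|\le c_2a_j+r_j,\qquad a_{j+1}\le\eta a_j+r_j,$$
where $r_j\ge0$ has $L^2$ norm at most $C\eta^{(j-1)/2}T^{-1/2}$.

Since $a_1\le1$, the finite sum $\Sigma=\sum_{j\ge2}(2\lambda)^{j-1}a_j$ satisfies $\Sigma\le2\lambda\eta(1+\Sigma)+O_2$. Hence $\Sigma\le4\lambda\eta+O_2$, and
$$\sum_{j\ge2}(2\lambda)^{j-1}\|A_j\|\le4c_2\lambda\eta+O_2.$$

In $A_1$, replacing $H_{t+1}$ by $\xi_{t+1}$ changes the matrix by at most $c_2\eta+O_2$. By (H1) and (2), $T^{-1}\sum_{t<T}V_t^\top\xi_{t+1}=\Omega\Gamma+O_2$. On $\mathcal E_T$, the smallest singular value of $\Omega\Gamma$ is at least $c_1/\lambda$. By the choice of $\eta$, on $\mathcal E_T$ and uniformly over $\|\Lambda\|\le\lambda$,
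$$|U_T(\beta,\Lambda)-U_T(\beta,\Lambda_*)|\ge\frac{c_1}{2\lambda}|\Lambda-\Lambda_*|-O_2.\tag{A.5}$$

*Step 3: substituting $\hat\beta$.* By uniform continuity, there is a $\delta>0$ such that $B_b\le B^*:=\min(1,B_\beta+\eta)$ whenever $|b-\beta|\le\delta$. Note that $\mathbb E(B_t^*\mid\mathcal F_{t-1})\le2\eta$.

On this ball, the derivative in $b$ of $V_t^\top\Pi_{t,j}H_{t+j}$ is bounded by a constant times a sum of $j+1$ products. Each product contains at least $j-2$ distinct factors $B_s^*$, so the bound has $L^2$ norm at most $Cj(2\eta)^{(j-2)/2}$. Multiplying by $\lambda^j$ and summing, we obtain on the ball
$$\sup_{\|\Lambda\|\le\lambda}|U_T(b,\Lambda)-U_T(\beta,\Lambda)|\le\ell_T|b-\beta|,\qquad\mathbb E\ell_T^2\le C.$$

On $\mathcal E_T\cap\{|\hat\beta-\beta|\le\delta\}$, the definition of $\hat\Gamma$, Step 1 and (A.5) now give
$$|\hat\Gamma^{-1}-\Lambda_*|\le C\ell_T|\hat\beta-\beta|+O_2.$$
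By part (a), the rest of $\mathcal E_T$ has probability at most $C/T$. Also, $|\hat\Gamma-\Gamma|$ is bounded and is at most $K|\hat\Gamma^{-1}-\Lambda_*|$. Part (a) and the Cauchy–Schwarz inequality finish the proof. $\square$

### A.4. Proof of Theorem 1(c)

The ergodic theorem gives $\mathbb P(\mathcal E_T)\to1$. The estimators are thus within $O_P(T^{-1/2})$ of the true values, and they satisfy their first-order conditions with probability tending to one. For $\Lambda$, these conditions are taken within the affine space $\{\Lambda\mathbf 1=\mathbf 1\}$.

At points tending to $\beta$, the derivative of $\Psi_T$ converges in probability to $\dot D=\mathbb E\,\partial_b\psi(Y_1;\beta)$. This map is injective by Lemma A.1, applied to the stationary law of $(S_t,Q_t)$. Hence
$$\sqrt T(\hat\beta-\beta)=-(\dot D^*\dot D)^{-1}\dot D^*\sqrt T\,\Psi_T(\beta)+o_P(1).$$

At points tending to $(\beta,\Lambda_*)$, the derivatives of $U_T$ also converge in probability to constants. The ergodic theorem applies to each fixed $j$, and the geometric bounds of Step 3 control the tail. The bounds on the $A_j$ in Step 2 show that the limiting derivative in $\Lambda$ is injective. So, up to $o_P(1)$, the quantity $\sqrt T(\hat\Gamma^{-1}-\Lambda_*)$ is a fixed linear function of $\sqrt T(\hat\beta-\beta)$ and $\sqrt T\,U_T(\beta,\Lambda_*)$.

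Extend the process to a two-sided stationary one with its natural filtration. The conditional identities and bounds used above persist, by the tower property and martingale convergence. By (A.3) and (A.4), $TU_T(\beta,\Lambda_*)$ differs from $\sum_{s=1}^T\chi_s$ by a term bounded in $L^2$, where
$$\chi_s=V_s^\top\xi_s-\operatorname{diag}V_s+\sum_{j\ge1}V_{s-j}^\top\Pi_{s-j,j}\zeta_s\Lambda_*^{j-1}.$$
The pairs $(\dot D^*\psi(Y_s;\beta),\chi_s)$ are stationary, ergodic, square-integrable martingale differences. Such sequences satisfy the central limit theorem (Billingsley, 1961). The delta method transfers the result from $\hat\Gamma^{-1}$ to $\hat\Gamma$. The statement for $\hat\beta$ alone uses only the first component. $\square$

## Appendix B. Proof of Theorem 2

Take $n=2K-1$ and write $w_m=w_{c_m}$. In the models constructed below, the controls have no influence on later steps. Controls can thus be added or discarded freely, and it suffices to prove equality of the laws for $J=2K-2$.

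### B.1. A determinant identity

Write $c_m=c_0+\gamma_mv$ with $\gamma_0<\dots<\gamma_n$, and put $z_i=v^\top x_i$. For $0\le m\le n$ define
$$\Delta_m=\frac{\det\big(e^{\gamma_lz_i}\big)_{0\le i\le J,\ l\ne m}}{\prod_{i<j}(z_j-z_i)}.$$
This extends to a smooth symmetric function of $z\in\mathbb R^n$, namely a determinant of divided differences. It never vanishes, because by Rolle's theorem a nontrivial combination of $n$ real exponentials has at most $n-1$ real zeros counted with multiplicity. It is positive at $z=0$, and hence everywhere.

Add a second copy of row $0$ to the matrix $(e^{\gamma_lz_i})_{0\le i\le J,\,0\le l\le n}$, and expand the resulting zero determinant along that row. After multiplication by $w_0(x_0)$, this gives
$$\sum_{m\text{ even}}w_m(x_0)\Delta_m=\sum_{m\text{ odd}}w_m(x_0)\Delta_m.\tag{B.1}$$

### B.2. Mixtures of product densities and proof of (a)

Let $\mathcal C$ be the multiplicative semigroup of continuous functions $q:\mathcal X\to(0,1]$. Let $\ell^1(\mathcal C)$ be the commutative Banach algebra of absolutely summable real families indexed by $\mathcal C$, with convolution $*$. The transform
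$$\widehat G(y)=\sum_qG(q)\prod_{i=0}^Jq(x_i)$$
turns convolutions into products, and $|\widehat G|\le\|G\|_1$.

**Lemma B.1.** *There are nonnegative $G_0,\dots,G_n\in\ell^1(\mathcal C)$, a positive continuous symmetric function $g$ and a constant $C$ such that $\widehat G_m=g\Delta_m$ and $G_l\le CG_m$ for all $l,m$.*

*Proof.* Let $f_0,\dots,f_J$ be continuous with $|f_l|\le1$. Let $s_0,\dots,s_J$ be independent uniform signs, and put $q_s=\frac12+\frac1{4n}\sum_ls_lf_l\in\mathcal C$. Expanding the product shows that
$$\sum_\sigma\prod_if_{\sigma(i)}(x_i)=(4n)^n\,\mathbb E\Big[s_0\cdots s_J\prod_iq_s(x_i)\Big],\tag{B.2}$$
where $\sigma$ runs over all permutations.

The function $\log\Delta_m$ is smooth in $z$. After a smooth cutoff and periodization, it has an absolutely summable Fourier series on a cube containing all possible $z$. It is therefore an absolutely summable combination of products of sines and cosines of the $z_i$. Symmetrizing and applying (B.2) gives an $L_m\in\ell^1(\mathcal C)$ with $\widehat L_m=\log\Delta_m$.

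Put $A=\sum_m|L_m|$, with absolute values taken termwise. Exponentials and powers below are taken in the algebra. Choose $C>\|\exp A\|_1$, and set
$$N=\sum_{j\ge0}(C^{-1}\exp A)^{j},\qquad G_m=N*\exp(A+L_m).$$
Since $A+L_m\ge0$, we have $G_m\ge0$. Moreover $\widehat G_m=g\Delta_m$ with $g=\widehat N e^{\widehat A}$. Finally, $|L_l-L_m|\le A$ and $N*\exp A\le CN$, so
$$G_l=G_m*\exp(L_l-L_m)\le G_m*\exp A\le CG_m.\qquad\square$$

For the first model, draw $(m,q,y)$ independently at each time, with $m$ even, from the law proportional to
$$G_m(q)\,w_m(x_0)\prod_iq(x_i)\,\mu(dx_i).$$
Label the state by $m$, and let $Q_t$ be proportional to $q\mu$. Then (1) holds. The stratum has density proportional to $g$ times the left side of (B.1).

The second model uses odd $m$ and gives $g$ times the right side. The two laws of the data therefore agree.

Each state has positive probability, and $Q_t$ takes countably many values, all with the same support as $\mu$. The assertion on $\mathcal E_T$ follows from the law of large numbers. $\square$

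### B.3. Proof of (b)

For $\varphi\in\mathcal C$, define a positive vector $a(\varphi)\in\mathbb R^{2K}$ by
$$a_m(\varphi)=\int w_m(x_0)\widehat G_m(y)\prod_i\varphi(x_i)\,dy.$$
By (B.1), these vectors lie in the hyperplane $\mathcal A=\{a:\sum_m(-1)^ma_m=0\}$. We claim that they span it.

Put $u_i=e^{x_i}$. Since $c_m=m$, the function $\Delta_m$ equals the elementary symmetric polynomial $e_{n-m}(u)$ times a positive factor that does not depend on $m$. Suppose that $\theta$ is orthogonal to every $a(\varphi)$. By symmetrization and (B.2),
$$\sum_{m=0}^n\theta_m\,e_{n-m}(u)\sum_iu_i^m\equiv0.$$
For $m<n$, the polynomial multiplying $\theta_m$ has degree $m+1$ in $u_0$, so these $n$ polynomials are linearly independent. The vectors $\theta$ therefore form a space of dimension at most one, which proves the claim.

Choose a basis $a(\varphi_1),\dots,a(\varphi_n)$ of $\mathcal A$. Let $p$ and $p'$ be probability row vectors on the even and the odd indices. Then $(p,p')\in\mathcal A$, so
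$$(p,p')=\sum_\nu\alpha_\nu(p,p')\,a(\varphi_\nu)$$
with linear coefficients $\alpha_\nu$. Rescale $\sum_\nu a(\varphi_\nu)$ to obtain such a pair $(\pi,\pi')$. On a neighborhood of this pair, the $\alpha_\nu$ are bounded above and below by positive constants.

For $(p,p')$ in that neighborhood, the formula
$$\alpha_\nu(p,p')\,G_m(q)\,w_m(x_0)\prod_i\varphi_\nu(x_i)q(x_i)\,dy,\qquad m\text{ even},\tag{B.3}$$
defines a probability law for $(m,\nu,q,y)$. The state $m$ has law $p$, and (1) holds with availability density proportional to $\varphi_\nu q$. The stratum has density
$$f_{p,p'}(y)=F(y)\sum_\nu\alpha_\nu(p,p')\prod_i\varphi_\nu(x_i),$$
where $F$ is $g$ times either side of (B.1).

Let $\tau(y)$ and $\tau'(y)$ be the even and odd parts of the vector $(w_l(x_0)\widehat G_l(y)/F(y))_l$. Both are probability vectors. Let $\xi$ be the indicator vector of $m$, and for odd $l$ put
$$\xi'_l=\frac{w_l(x_0)G_l(q)}{K\,w_m(x_0)G_m(q)}.$$
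This is bounded by Lemma B.1 and does not involve the controls. Summing over $(m,\nu,q)$ in (B.3) shows that, whatever $(p,p')$ is,
$$\mathbb E(\xi\mid y)=\tau(y),\qquad\mathbb E(\xi'\mid y)=\tau'(y).\tag{B.4}$$

Fix distinct small $\kappa,\kappa'>0$. Start from $(p_1,p_1')=(\pi,\pi')$. At time $t$, draw from (B.3) with $(p_t,p_t')$, and then set
$$p_{t+1}=(1-\kappa)\pi+\kappa\xi_t,\qquad p'_{t+1}=\pi'+\kappa'\{\xi'_t-(\xi'_t\mathbf 1)\pi'\}.$$
These pairs stay in the required neighborhood. The model satisfies (H1) with $\Gamma=(1-\kappa)\mathbf 1\pi+\kappa I$. Since $f_{p,p'}$ is linear in $(p,p')$, (B.4) shows that the density of $Y_{t+1}$ given $Y_1,\dots,Y_t$ is $f_{p,p'}$ with
$$p=(1-\kappa)\pi+\kappa\tau(Y_t),\qquad p'=(1-\kappa')\pi'+\kappa'\tau'(Y_t).$$

Exchange the roles of the even and odd indices, keeping $\kappa$ attached to the even ones and $\kappa'$ to the odd ones. This gives a model with coefficients $\beta'$ and transition matrix $\Gamma'=(1-\kappa')\mathbf 1\pi'+\kappa'I$. Its strata have the same initial density and the same conditional densities, and hence the same law. The eigenvalues other than $1$ are $\kappa$ for $\Gamma$ and $\kappa'$ for $\Gamma'$.

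It remains to check the assumptions. In both models, the density of $Y_t$ given $\mathcal F_{t-1}$ is uniformly bounded, and the Gram determinant $d$ is positive almost everywhere. So (H2) holds. It persists with more controls, since adding rows cannot decrease $d$. Finally, fix one $q$ with $G_m(q)>0$ for all $m$. Each outcome $(m,\nu=1,q)$ has conditional probability bounded away from zero, so the martingale law of large numbers gives the assertion on $\mathcal E_T$. $\square$

## Appendix C. Proof of Theorem 3

Let $N=|\mathcal X|$ and $\theta=(\beta,\pi)$. The controls are exchangeable, so we may record a stratum as the step taken together with the multiset of controls. Let $\mathcal Y$ be the finite set of such records. Let $P_{\theta,q}\in\mathbb R^{\mathcal Y}$ be their law when availability is the positive probability vector $q$. We show that these vectors span $\mathbb R^{\mathcal Y}$ as $q$ varies.

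Suppose that $g$ is orthogonal to all of them. Define the homogeneous polynomials
$$
\begin{aligned}
g_x(q)&=\sum_{x_1,\dots,x_J}g(x;x_1,\dots,x_J)\,q_{x_1}\cdots q_{x_J},\\
Z_k(q)&=\sum_xw_{\beta_k}(x)q_x,\\
F_k(q)&=\sum_xw_{\beta_k}(x)q_xg_x(q).
\end{aligned}
$$
By homogeneity, $\sum_k\pi_kF_k/Z_k=0$ as a rational function on $\mathbb R^N$. No two of the linear forms $Z_k$ are proportional, so $Z_k$ divides $F_k$. The map $\Phi(q)=(q_xg_x(q))_x$ therefore sends each of the $N+K$ hyperplanes $\{q_x=0\}$ and $\{Z_k=0\}$ into itself.

Every square submatrix of $(e^{\beta_kx})$ is nonsingular, so any $N$ of these linear forms are independent. Each set of $N-1$ hyperplanes thus meets in a line, on which $\Phi(q)$ is a multiple of $q$. Hence the homogeneous polynomials
$$q_xq_{x'}(g_x-g_{x'}),$$
of degree $J+2\le K+1$, vanish on all $\binom{N+K}{N-1}$ lines.

No nonzero homogeneous polynomial of degree at most $K+1$ can do so, by the interpolation argument of Chung and Yao (1977). For each line, the product of the other $K+1$ linear forms is nonzero on that line and zero on all the others. The number of these products equals the dimension of the space of homogeneous polynomials of degree $K+1$, so they form an interpolation basis. Lower degrees reduce to this case after multiplication by a power of a coordinate.

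It follows that all the $g_x$ equal one polynomial $h$. Then $F_k=hZ_k$, so $h=\sum_k\pi_kF_k/Z_k=0$. Thus $g=0$, as required.

Choose $q^1,\dots,q^{|\mathcal Y|}$ such that the vectors $P_{\theta,q^j}$ form a basis, and let $P$ be their average. For $\theta'$ near $\theta$, the vectors $P_{\theta',q^j}$ still form a basis, and the coordinates of $P$ in it are still positive. They sum to one because all the vectors are probability laws. Drawing $Q_t=q^j$ with these probabilities, independently of $S_t$, gives the law $P$ under $\theta'$. $\square$
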